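# Short proofs of the Luef–McNulty theorems on modulation spaces of operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Luef and McNulty introduced modulation spaces of operators, compared them with Weyl symbol classes, and characterised them by Gabor coefficients. We show that the comparison theorem is a single application of Minkowski's inequality. It holds for all exponents in $(0,\infty]$, with best constant $1$. We derive the Gabor characterisation from one pointwise contraction estimate, without dual windows or any form of Wiener's lemma.

## 1. Statements

### Notation

For $z=(z_1,z_2)$ let $\pi(z)f(t)=e^{2\pi i z_2\cdot t}f(t-z_1)$, and let $V_\phi f(z)=\langle f,\pi(z)\phi\rangle$. We identify an operator $T$ on functions on $\mathbb R^d$ with its kernel $T(a,b)$. The classes $\mathfrak S$, $\mathcal{HS}$, $\mathfrak S'$ consist of the operators with kernels in $\mathscr S$, $L^2$, $\mathscr S'$ respectively. The Weyl symbol of $T$ is
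$$\sigma_T(a,\xi)=\int T(a+\tfrac t2,a-\tfrac t2)\,e^{-2\pi i\xi\cdot t}\,dt .$$

Let $\varphi(t)=2^{d/4}e^{-\pi|t|^2}$ and $S_0=\varphi\otimes\varphi$. For $x=(w,z)\in\mathbb R^{2d}\times\mathbb R^{2d}$ put
$$\gamma_xS=\pi(z)S\pi(w)^*,\qquad QT(x)=\langle T,\gamma_xS_0\rangle .$$
Following [LM], $\mathcal M^{p,q}_m$ is the space of $T\in\mathfrak S'$ for which
$$\|T\|_{\mathcal M^{p,q}_m}=\|QT\|_{L^{p,q}_m}=\big\|\,\|m\cdot QT\|_{L^p_w}\big\|_{L^q_z}<\infty .$$
We omit $m$ if $m=1$, and write one exponent if $p=q$. For symbols we use the norm
$$\|\sigma\|_{M^{p,q}}=\big\|\,\|V_\Phi\sigma(u,\zeta)\|_{L^p_u}\big\|_{L^q_\zeta},\qquad \Phi(u)=\sigma_{S_0}(u)=2^de^{-2\pi|u|^2}.$$
For $p,q\ge1$, every nonzero Schwartz window gives an equivalent norm [G1, Prop. 11.3.2].

The weight $v\ge1$ on $\mathbb R^{4d}$ is even and submultiplicative, and is normalised by $v(0)=1$. We assume that $v(x)e^{-\delta|x|}$ is bounded for each $\delta>0$, which includes the polynomial weights of [LM]. The weight $m>0$ is $v$-moderate, meaning $m(x+y)\lesssim v(x)m(y)$.

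### The theorems

The introduction of [LM] states three theorems: a covariance formula (1.1), the Gabor characterisation (1.4), and the comparison theorem (1.7). We prove all three.

**Theorem A (covariance).** Let $J(\eta_1,\eta_2)=(\eta_2,-\eta_1)$. For $S\in\mathfrak S'$,
$$\sigma_{\gamma_{w,z}S}=e^{i\pi(w_2+z_2)\cdot(z_1-w_1)}\;\pi\!\left(\tfrac{w+z}2,\,J(z-w)\right)\sigma_S .$$

The formula printed in [LM] needs a small correction. It agrees with this one after $w$ and $z$ are interchanged on its right side and the shift there is read as translation after modulation. This does not affect the other two theorems.

**Theorem B (comparison).** For every $T\in\mathfrak S'$,
$$\|\sigma_T\|_{M^{p,q}}\le\|T\|_{\mathcal M^{q,p}}\quad\text{if }0<p\le q\le\infty,$$
$$\|T\|_{\mathcal M^{q,p}}\le\|\sigma_T\|_{M^{p,q}}\quad\text{if }0<q\le p\le\infty .$$
The constant $1$ is best possible. For $p\ne q$, neither inequality can be reversed with any constant.

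**Theorem C (Gabor characterisation).** Let $\Gamma=\Lambda\times M$, where $\Lambda,M\subset\mathbb R^{2d}$ are lattices or, more generally, uniformly separated sets. Let $S\in\mathcal M^1_v$ be such that $(\gamma_\lambda S)_{\lambda\in\Gamma}$ is a frame for $\mathcal{HS}$. Put $C_ST=(\langle T,\gamma_\lambda S\rangle)_{\lambda\in\Gamma}$, and let $1\le p,q\le\infty$.

Then for every $T\in\mathcal M^\infty_{1/v}$, and in particular for every $T\in\mathcal M^\infty$,
$$T\in\mathcal M^{p,q}_m\iff C_ST\in\ell^{p,q}_m,\qquad \|T\|_{\mathcal M^{p,q}_m}\asymp\|C_ST\|_{\ell^{p,q}_m}.$$

## 2. Previous proofs and what is new

**Theorem A** is the classical covariance of the Wigner transform [Fo]. Its use to relate the Gabor matrix of an operator to its symbol is also known [G2]. We include the computation for completeness and claim no novelty for it.

**Theorem B** is proved in [LM] as a pair of inclusions for $p,q\ge1$, and I know of no other proof. That proof uses the frame theory behind Theorem C to decompose $T$ into rank-one operators, which gives one endpoint. Duality gives the other endpoint. The spaces are then identified with vector-valued Wiener amalgam spaces, and complex interpolation gives the remaining exponents.

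We replace all these steps by a change of variables and Minkowski's inequality. The exponents below $1$, the best constant and the failure of the reverse inequalities go beyond [LM].

**Theorem C**, read on kernels, is the Gabor characterisation of modulation spaces [FG, GL] with the variables permuted; see [Bi, CN] for such permuted spaces. The difficulty is to pass from an $L^2$ frame inequality to the other norms.

The standard proof, followed in [LM], rests on the theorem of Gröchenig and Leinert [GL] that the canonical dual window lies in $M^1_v$. They obtain it from Janssen's representation on the adjoint lattice and a noncommutative Wiener lemma. The most elementary routes I know still pass through a Wiener lemma:

- Balan [Ba] proves one for time-frequency shifts by expanding high powers into words, a method going back to Hulanicki [H].
- The matrix Wiener lemma of Baskakov and Sjöstrand [Bas, Sj] can be used instead, and also handles irregular sets [BCHL].

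Our proof needs no dual window, adjoint lattice, spectral invariance theorem or amalgam space theory. Its only substantial step is Lemma 1 below. The dual window theorem follows from that lemma as a by-product.

Lemma 1 combines two known ideas: localising an $L^2$ estimate by slowly varying cut-offs [Sj], and conjugating by an exponential [CT]. The simplification is to conjugate only the part of the kernel near the diagonal, and to let the remainder translate the cut-off. This avoids partitions of unity and sums of commutators, and treats all weights and exponents at once.

## 3. Proofs of Theorems A and B

On kernels, $\gamma_{w,z}$ is an ordinary time-frequency shift:
$$(\gamma_{w,z}S)(a,b)=e^{2\pi i(z_2\cdot a-w_2\cdot b)}S(a-z_1,b-w_1).\tag{1}$$

**Proof of Theorem A.** By continuity we may take $S\in\mathfrak S$. Put $u=(w+z)/2$ and $\eta=z-w$. By (1) and the substitution $t\mapsto t+\eta_1$,
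$$\begin{aligned}
\sigma_{\gamma_{w,z}S}(a,\xi)
&=e^{2\pi i\eta_2\cdot a}\int S(a+\tfrac t2-z_1,\,a-\tfrac t2-w_1)\,e^{-2\pi i(\xi-u_2)\cdot t}\,dt\\
&=e^{2\pi iu_2\cdot\eta_1}\,e^{2\pi i(\eta_2\cdot a-\eta_1\cdot\xi)}\,\sigma_S(a-u_1,\xi-u_2).\qquad\square
\end{aligned}$$

**Proof of Theorem B.** The map $T\mapsto\sigma_T$ is a measure-preserving linear substitution followed by a partial Fourier transform, so it preserves pairings. Theorem A therefore gives
$$G(z,\eta):=|QT(z-\eta,z)|=|V_\Phi\sigma_T(z-\tfrac\eta2,J\eta)| .$$
Lebesgue measure is invariant under translations, reflections and $J$. Hence
$$\|T\|_{\mathcal M^{q,p}}=\big\|\,\|G\|_{L^q_\eta}\big\|_{L^p_z},
\qquad
\|\sigma_T\|_{M^{p,q}}=\big\|\,\|G\|_{L^p_z}\big\|_{L^q_\eta}.\tag{2}$$
For $p=q$ these are equal. For $p<q$, Minkowski's integral inequality in $L^{q/p}$, applied to $G^p$, says that the second is at most the first. For $q<p$, the same inequality in $L^{p/q}$, applied to $G^q$, says that the first is at most the second.

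This proves both inequalities, and with them Theorem 1.7 of [LM].

*Sharpness.* Take $\sigma_T(u)=e^{-\pi\tau|u|^2}$ with $\tau>0$, and set
$$\alpha=\frac{2\tau}{2+\tau},\qquad\beta=\frac1{2+\tau},\qquad\kappa=1+\frac\tau2 .$$
A Gaussian integral, followed by completing the square, gives
$$G(z,\eta)=c_\tau e^{-\pi\alpha|z-\eta/2|^2-\pi\beta|\eta|^2}
=c_\tau e^{-\pi\kappa\beta|\eta-\tau z/\kappa|^2-\pi(\alpha/\kappa)|z|^2}.$$
Since $\|e^{-\pi b|\cdot|^2}\|_{L^p(\mathbb R^{2d})}$ is proportional to $b^{-d/p}$, (2) yields
$$\frac{\|\sigma_T\|_{M^{p,q}}}{\|T\|_{\mathcal M^{q,p}}}=(1+\tau/2)^{d(1/q-1/p)} .$$
Letting $\tau\to0$ shows that the constant $1$ is best possible. Letting $\tau\to\infty$ rules out the reverse inequalities when $p\neq q$. $\square$

## 4. A contraction lemma

For a positive measure $\mu$ on $\mathbb R^{4d}$ write $\|\mu\|_v=\int v\,d\mu$. Since $v$ is even and submultiplicative,
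$$\|\mu*\mu'\|_v\le\|\mu\|_v\|\mu'\|_v,\qquad \mu*v\le\|\mu\|_v\,v .$$

For $0<\delta\le1$ define the local $L^2$ norm
$$N_\delta F(x)=\big\|e^{-\delta|\cdot-x|}F\big\|_{L^2}.$$
The map $N_\delta$ is subadditive, monotone in $|F|$, and commutes with translations. For $k\ge0$, Minkowski's inequality and the triangle inequality give
$$N_\delta(k*|F|)\le k*N_\delta F,\qquad N_\delta F(x+t)\le e^{|t|}N_\delta F(x).\tag{3}$$

**Lemma 1.** Let $K$ be an integral operator with $|K(x,y)|\le h(x-y)$ for some $h\in L^1_v$. Suppose that $\rho=\|K\|_{L^2\to L^2}<1$. Then there are $\delta\in(0,1]$ and a positive measure $\nu$ with $\|\nu\|_v<\infty$ such that
$$N_\delta F\le\nu*N_\delta(F-KF)$$
for every measurable $F$ with $|F|\lesssim v$.

**Proof.** Let $\varepsilon=(1-\rho)/4$. Choose $r$ so that $h_r=h\mathbf 1_{\{|t|>r\}}$ satisfies $\|h_r\|_{L^1_v}\le\varepsilon$. Then choose $\delta\in(0,1]$ so that $(e^{\delta r}-1)\|h\|_{L^1}\le\varepsilon$. Write $N=N_\delta$.

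Let $P$ have kernel $K(x,y)\mathbf 1_{\{|x-y|\le r\}}$. By Young's inequality, $\|P\|_{L^2\to L^2}\le\rho+\varepsilon$.

Fix $x_0$ and put $\psi=e^{-\delta|\cdot-x_0|}$. The kernel $\psi(x)P(x,y)\psi(y)^{-1}$ differs from $P(x,y)$ by at most $(e^{\delta r}-1)h(x-y)$. So it defines an operator of norm at most $\rho+2\varepsilon$ on $L^2$. Applying that operator to $\psi F$ gives
$$N(PF)(x_0)\le(\rho+2\varepsilon)\,NF(x_0).$$
Since $|KF-PF|\le h_r*|F|$, (3) now gives
$$N(KF)\le(\rho+2\varepsilon)NF+h_r*NF=\mu*NF,$$
where $\mu$ is $h_r(t)\,dt$ plus a point mass $\rho+2\varepsilon$ at the origin. Note that $\|\mu\|_v\le1-\varepsilon$.

Thus $NF\le N(F-KF)+\mu*NF$. Iterating,
$$NF\le\sum_{j=0}^{n-1}\mu^{*j}*N(F-KF)+\mu^{*n}*NF .$$
We have $NF(x)\lesssim v(x)\,\|e^{-\delta|\cdot|}v\|_{L^2}\lesssim v(x)$. So the last term is at most $C(1-\varepsilon)^nv$, which tends to $0$ pointwise. Take $\nu=\sum_{j\ge0}\mu^{*j}$. $\square$

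## 5. Proof of Theorem C

By (1), $Q$ is a short-time Fourier transform on $\mathbb R^{2d}$ with a normalised Gaussian window, up to the order and signs of the variables. The one fact we need about it is Moyal's formula, a form of Plancherel's theorem [G1, Thm. 3.2.1 and Cor. 11.2.7]:
$$\langle T,R\rangle=\int QT\,\overline{QR}\qquad(T,R\in\mathcal{HS},\ \text{ or }\ T\in\mathfrak S',\ R\in\mathfrak S).\tag{4}$$
As usual, the same integral defines the pairing of $\mathcal M^\infty_{1/v}$ with $\mathcal M^1_v$.

Put
$$F=QT,\qquad s=|QS|,\qquad \phi_\lambda=Q(\gamma_\lambda S),\qquad c_\lambda=\langle T,\gamma_\lambda S\rangle=\int F\,\overline{\phi_\lambda}.$$
Then $|F|\lesssim v$ and $s\in L^1_v$. Time-frequency shifts compose additively up to a phase, so $|\phi_\lambda(x)|=s(x-\lambda)$.

Choose a cube $\Omega$ in the unit ball, with sides parallel to the axes, whose translates by $\Gamma$ are disjoint. Define
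$$c^\sharp=\sum_{\lambda\in\Gamma}|c_\lambda|\mathbf 1_{\lambda+\Omega}.$$
Since $m\asymp m(\lambda)$ on $\lambda+\Omega$, we have $\|c^\sharp\|_{L^{p,q}_m}\asymp\|c\|_{\ell^{p,q}_m}$. We shall bound each of $c^\sharp$ and $|F|$ by the convolution of the other with a fixed function in $L^1_v$. Write $\check k(x)=k(-x)$.

**Step 1: a majorant for the window.** Taking $R=\gamma_xS_0$ in (4) gives
$$F(x)=\int\langle\gamma_yS_0,\gamma_xS_0\rangle F(y)\,dy.\tag{5}$$
The kernel in (5) has modulus $g(x-y)$, where $g(x)=e^{-\pi|x|^2/2}$. Thus $|F|\le g*|F|$, and likewise $s\le g*s$. By Cauchy–Schwarz, for $0<\delta\le1$,
$$|F|\lesssim N_\delta F,\qquad s\lesssim H_\delta:=N_\delta s.\tag{6}$$
By (3), $H_\delta\le s*N_\delta g$. Since $N_\delta g(x)\le e^{-\delta|x|}\|e^{|\cdot|}g\|_{L^2}$, it follows that $H_\delta\in L^1_v$. Also by (3),
$$H_\delta(x-\lambda)\le e\,H_\delta(x-t)\qquad(t\in\lambda+\Omega).\tag{7}$$

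**Step 2: $F$ controls the coefficients.** For $t\in\lambda+\Omega$, (6) and (7) give
$$|c_\lambda|\le\int|F(y)|\,s(y-\lambda)\,dy\lesssim\int|F(y)|\,H_1(y-t)\,dy.$$
That is,
$$c^\sharp\lesssim\check H_1*|F|.\tag{8}$$

**Step 3: the coefficients control $F$.** Let $E=\sum_\lambda\langle\,\cdot\,,\gamma_\lambda S\rangle\gamma_\lambda S$ be the frame operator. After multiplying $S$ by a constant, the frame hypothesis reads $\theta I\le E\le I$ with $\theta>0$. By (4), $Q:\mathcal{HS}\to L^2$ is an isometry. So
$$K=Q(I-E)Q^*$$
has norm at most $1-\theta$ on $L^2$. Its kernel is
$$K(x,y)=\langle(I-E)\gamma_yS_0,\gamma_xS_0\rangle
=\langle\gamma_yS_0,\gamma_xS_0\rangle-\sum_\lambda\phi_\lambda(x)\overline{\phi_\lambda(y)} .$$
By (6) and (7),
$$\sum_\lambda|\phi_\lambda(x)\phi_\lambda(y)|\lesssim\int H_1(x-t)H_1(y-t)\,dt=(H_1*\check H_1)(x-y).\tag{9}$$
Both $g$ and $H_1*\check H_1$ lie in $L^1_v$, so Lemma 1 applies to $K$. Let $\delta$ and $\nu$ be as in that lemma. They do not depend on $T$.

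By (5),
$$F-KF=\sum_\lambda c_\lambda\phi_\lambda .$$
The exchange of sum and integral is justified by (9) and $|F|\lesssim v$. Hence, by (7),
$$N_\delta(F-KF)\le\sum_\lambda|c_\lambda|\,H_\delta(\cdot-\lambda)\lesssim H_\delta*c^\sharp .$$
Now (6) and Lemma 1 give
$$|F|\lesssim(\nu*H_\delta)*c^\sharp,\qquad\text{with }\nu*H_\delta\in L^1_v.\tag{10}$$

**Conclusion.** Translation by $t$ has norm $\lesssim v(t)$ on $L^{p,q}_m$. By Minkowski's inequality, convolution with a function in $L^1_v$ is therefore bounded on $L^{p,q}_m$. Taking norms in (8) and (10) proves the theorem. Neither norm was assumed finite in deriving these two inequalities. $\square$

### Remarks

1. **The dual window.** Let $\tilde S=E^{-1}S\in\mathcal{HS}$. Then $F=Q\tilde S$ is bounded and $F-KF=QS$. By (6) and Lemma 1, $|Q\tilde S|\lesssim\nu*H_\delta$, so $\tilde S\in\mathcal M^1_v$. This recovers the result of [GL] on which [LM] relies.

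2. **Existence of frames.** Theorem 1.4 of [LM] is phrased with "for some $S$". Theorem C applies to every admissible $S$, and the following standard construction [DGM] provides one. Take a kernel $S\in C_c^\infty((-1,1)^{2d})$ with $\sum_{j\in\mathbb Z^{2d}}|S(\cdot-j)|^2=1$, and let $\Lambda=M=\mathbb Z^d\times\frac12\mathbb Z^d$. By (1) and Parseval's identity on cubes of side $2$,
$$\sum_{\lambda\in\Gamma}|\langle T,\gamma_\lambda S\rangle|^2=4^d\|T\|_{\mathcal{HS}}^2 .$$
Since $QS$ is a Schwartz function, $S\in\mathcal M^1_v$ for every $v$ of polynomial growth.

3. **Vector exponents.** The definition in [LM] also allows $p=(p_1,p_2)$ and $q=(q_1,q_2)$. Since (8) and (10) are pointwise inequalities, the proof covers these norms unchanged, with the sequence norm given as usual by $\|c^\sharp\|_{L^{p,q}_m}$.
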